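\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remsbold}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Ki}{\mathcal{I}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{Kirby elements and pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Virelizier's theorem producing Kirby elements, and hence invariants of 3-manifolds, from the
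coend of a ribbon category. One identity, which involves only duality, shows that the associated scalar does not depend
on how an oriented link is cut open. A second one, attached to an embedded pair of pants, gives invariance under both
handle slides and changes of orientation. The hypothesis of the theorem concerning the antipode is not needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

The quantum invariants of 3-manifolds of Reshetikhin-Turaev, of Hennings-Kauffman-Radford, and of Lyubashenko are all
computed from a surgery link. Virelizier \cite{Vir} showed that they are instances of one construction, which requires
neither semisimplicity nor an integral. Our purpose is to simplify the proof of the theorem on which this construction
rests, \cite[Theorem~2.5]{Vir}.

Let $\cc$ be a linear ribbon category with coend $A$, and let $\al:\un\to A$ be a morphism. Cutting open the $n$
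components of an oriented framed link gives a tangle, hence a morphism $A^{\otimes n}\to\un$, and hence a scalar by
evaluation on $\al^{\otimes n}$. One calls $\al$ a \emph{Kirby element} if this scalar depends only on the unoriented
framed link and is preserved by handle slides. The object $A$ is a Hopf algebra in $\cc$, and the theorem says that
$\al$ is a Kirby element as soon as
\begin{equation*}
S_A\al=\al \qquad\text{and}\qquad (\id_A\otimes m_A)(\Delta_A\otimes\id_A)(\al\otimes\al)=\al\otimes\al
\end{equation*}
hold up to negligible morphisms.

Most of the work lies in showing that the scalar is well defined. For this point, \cite{Vir} refers to the arguments of
Lyubashenko \cite[Proposition~5.2.1]{Lyu}. Detailed proofs for integrals have since been given in
\cite[Section~3]{DGGPR}, \cite[Appendix~A.4]{BDF} and \cite[Appendix~C]{DR}. They examine in turn the choices made in
cutting the link: the framed paths along which the components are pulled down (compared through crossing changes), the
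base points, the numbering, and the orientations. Bruguières and Virelizier \cite[Section~5.4]{BV} give a version of the
criterion in terms of Hopf diagrams. For ribbon Hopf algebras, Habiro \cite[Sections~11 and~12]{Hab1} proceeds by
determining when two tangles have the same closure.

We replace this analysis by a single comparison. Given two ways of cutting a component, we make both cuts at once, and a
short computation with duality morphisms shows that $\al$ may be placed at either one (Lemma~\ref{lem-cuts}). Since one
cut is never deformed into the other, no list of moves is needed, and crossing changes, twists, base points and numberings
require no treatment of their own.

Orientations and handle slides are then dealt with together. A handle slide exchanges two boundary circles of an embedded
pair of pants, and three such exchanges reverse the orientation of a component. So the second condition above suffices.
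The proof uses neither the antipode nor any Hopf algebra axiom. Apart from elementary topology, it relies only on the
graphical calculus of ribbon categories and on the universal property of $A$.

Both ideas have antecedents. Comparing two presentations of a link by means of a tangle with twice as many strands goes
back to Habegger and Lin \cite{HL}, and two arcs are attached to one component for a similar purpose in
\cite[Section~4.6]{BBDP}. Lemma~\ref{lem-cuts} is a categorical form of the classical identity $t(xy)=t(S^2(y)x)$ for
ad-invariant forms on a Hopf algebra; see \cite[Section~5.3]{Bar} for traces arising from coends. That three handle slides
can reverse a component, realizing a relation of Nielsen, is shown by Habiro in \cite[Section~3]{Hab2}. Our contribution
is the direct proof of Lemma~\ref{lem-cuts} and the reduction of the whole theorem to it and to one identity for pairs of
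pants.\\

Section~\ref{sect-1} fixes the notation. Section~\ref{sect-2} shows that every $\al$ defines an invariant of oriented
framed links. In Section~\ref{sect-3}, we state and prove the theorem.

\section{Coends and special tangles}\label{sect-1}

In this section, we collect the standard facts that we use. The conventions are those of \cite{Vir}.

\subsection{Ribbon categories}
Let $\kk$ be a field and $\cc$ a strict $\kk$-linear ribbon category with $\mathrm{End}_\cc(\un)=\kk$. It need not be
abelian, finite or semisimple. We write $c$ for its braiding, $\theta$ for its twist, and
\begin{align*}
 \ev_X&:X^*\otimes X\to\un, & \coev_X&:\un\to X\otimes X^*,\\
 \tev_X&:X\otimes X^*\to\un, & \tcoev_X&:\un\to X^*\otimes X
\end{align*}
for its duality morphisms. We make the canonical identifications $\un^*=\un$ and $(X\otimes U)^*=U^*\otimes X^*$. Then
$\tcoev_\un=\id_\un$ and
\begin{align}
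 &(f^*\otimes\id_Y)\,\tcoev_Y=(\id_{X^*}\otimes f)\,\tcoev_X \qquad\text{for } f:X\to Y,\label{eq-cup}\\
 &\tcoev_{X\otimes U}=(\id_{U^*}\otimes\tcoev_X\otimes\id_U)\,\tcoev_U.\label{eq-nested}
\end{align}
A morphism $f:\un\to X$ is \emph{negligible} if $gf=0$ for every $g:X\to\un$.

\subsection{Graphical calculus}
An oriented framed tangle in $\mathbb{R}^2\times[0,1]$ whose components are colored by objects of $\cc$ evaluates to a
morphism of $\cc$. We read diagrams from bottom to top, and a strand colored by $X$ stands for $X$ where it points down
and for $X^*$ where it points up. The evaluation is invariant under isotopy and compatible with composition and tensor
product, also in the presence of coupons \cite[Theorem~I.2.5]{Tur}. Since a coupon slides along an arc, the evaluation is
dinatural in the color of any arc with both ends at the bottom. Coloring an arc by $Y\otimes X$ amounts to doubling it
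along its framing and coloring the copies by $Y$ and $X$.

\subsection{Coends}
A family $d_X:X^*\otimes X\to Z$ is \emph{dinatural} if $d_Y(\id_{Y^*}\otimes f)=d_X(f^*\otimes\id_X)$ for all
$f:X\to Y$. The same term is used when other tensor factors stand beside or between $X^*$ and $X$, in either order. We
assume that $\cc$ has a \emph{coend}, that is, a dinatural family $i_X:X^*\otimes X\to A$ through which every dinatural
family $X^*\otimes X\to Z$ factors uniquely.

By duality, a dinatural family $V\otimes X^*\otimes X\otimes V'\to Z$ likewise factors uniquely through
$\id_V\otimes i_X\otimes\id_{V'}$. By uniqueness, the resulting morphism remains dinatural in any other variable in which
the family was. We may therefore factor one variable at a time.

The coproduct and product of $A$, and two morphisms $\Theta_\pm:A\to\un$, are defined by
\begin{align*}
 &\Delta_A\, i_X=(i_X\otimes i_X)(\id_{X^*}\otimes\coev_X\otimes\id_X),\\
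 &m_A(i_X\otimes i_Y)=i_{Y\otimes X}(\id_{X^*}\otimes c_{X,Y^*\otimes Y}),\\
 &\Theta_\pm\, i_X=\ev_X(\id_{X^*}\otimes\theta_X^{\pm1}).
\end{align*}
Put $\Gamma_l=(\id_A\otimes m_A)(\Delta_A\otimes\id_A)$. Substituting the definitions gives
\begin{equation}\label{eq-gamma}
 \Gamma_l(i_X\otimes i_Y)=(i_X\otimes i_{Y\otimes X})\,G_{X,Y},\qquad
 G_{X,Y}=\id_{X^*}\otimes\coev_X\otimes c_{X,Y^*\otimes Y}.
\end{equation}

\subsection{Special tangles}
An oriented framed tangle $T$ is \emph{special} if it consists of $n$ arcs, the $k$th of which runs from the $(2k-1)$th
to the $(2k)$th bottom endpoint. Its \emph{closure} is obtained by joining each of these pairs of endpoints by a cup.
Every oriented framed link is isotopic to such a closure. The framing of $T$ is determined by that of its closure.

Let $T_{(X_1,\dots,X_n)}$ be the evaluation of $T$ with its $k$th arc colored by $X_k$. There is a unique
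$\phi_T:A^{\otimes n}\to\un$ such that
\begin{equation*}
 T_{(X_1,\dots,X_n)}=\phi_T\,(i_{X_1}\otimes\cdots\otimes i_{X_n})
\end{equation*}
for all colors. From now on we fix a morphism $\al:\un\to A$ and set
\begin{equation*}
 \val{T}=\phi_T\,\al^{\otimes n}\in\kk.
\end{equation*}
Since $\phi_{T\otimes T'}=\phi_T\otimes\phi_{T'}$, we have $\val{T\otimes T'}=\val{T}\val{T'}$.

\section{Invariants of oriented links}\label{sect-2}

In this section, we show that $\val{T}$ depends only on the closure of $T$. No condition is imposed on $\al$.

\subsection{Exchanging two cuts}
Fix objects $V,W,V'$, which are merely carried along. For a morphism $h$ with source
$V\otimes M\otimes W\otimes N\otimes V'$ and morphisms $f,g$ with targets $M,N$, we abbreviate
\begin{equation*}
 h(f,g)=h\circ(\id_V\otimes f\otimes\id_W\otimes g\otimes\id_{V'}).
\end{equation*}
If the factor $M$ or $N$ is absent, we omit the corresponding argument.

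Consider a family
\begin{equation}\label{eq-d}
 d_{X,Y}:V\otimes(X^*\otimes Y)\otimes W\otimes(Y^*\otimes X)\otimes V'\to\un
\end{equation}
which is dinatural in $X$ and in $Y$. It should be thought of as a circle cut into two arcs colored by $X$ and $Y$, see
Figure~\ref{fig-cuts}. Setting $Y=X$ and closing one cut with a cup gives, by \eqref{eq-cup}, a family dinatural in $X$.
So there are unique morphisms $p:V\otimes A\otimes W\otimes V'\to\un$ and $q:V\otimes W\otimes A\otimes V'\to\un$ with
\begin{equation*}
 p(i_X)=d_{X,X}(\id,\tcoev_X)\qquad\text{and}\qquad q(i_X)=d_{X,X}(\tcoev_X,\id).
\end{equation*}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.6]
 \begin{scope}
  \draw[->] (0,-.8)--(0,0) arc (180:0:2) --(4,-.8);
  \draw[<-] (.8,-.8)--(.8,0) arc (180:0:1.2) --(3.2,-.8);
  \node at (2,2.4) {$X$}; \node at (2,.7) {$Y$};
  \node at (2,-1.4) {$d_{X,Y}$};
 \end{scope}
 \begin{scope}[xshift=6.5cm]
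  \draw[->] (0,-.8)--(0,0) arc (180:0:2) arc (0:-180:.4) arc (0:180:1.2) --(.8,-.8);
  \node at (2,2.4) {$X$};
  \node at (2,-1.4) {$p(i_X)$};
 \end{scope}
 \begin{scope}[xshift=13cm]
  \draw[->] (3.2,-.8)--(3.2,0) arc (0:180:1.2) arc (0:-180:.4) arc (180:0:2) --(4,-.8);
  \node at (2,2.4) {$X$};
  \node at (2,-1.4) {$q(i_X)$};
 \end{scope}
\end{tikzpicture}
\caption{A circle with two cuts. Knotting and other strands are not shown.}
\label{fig-cuts}
\end{figure}

\begin{lem}\label{lem-cuts}
$p(\al)=q(\al)$.
\end{lem}

\begin{proof}
We repeat the definition of $q$ with an extra strand, of color $U$, running along the inner arc. That is, we define
$r_U:V\otimes U\otimes W\otimes(U^*\otimes A)\otimes V'\to\un$ by
\begin{equation*}
 r_U(\id_U,\id_{U^*}\otimes i_X)=d_{X,X\otimes U}(\tcoev_X\otimes\id_U,\id).
\end{equation*}
Then $r_\un=q$, and $r_U$ is dinatural in $U$ because $d_{X,Y}$ is dinatural in $Y$. Put $s=r_A(\id_A,\tcoev_A)$. For any
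$g:U\to A$, dinaturality and \eqref{eq-cup} give
\begin{equation}\label{eq-s}
 s(g)=r_A(g,\tcoev_A)=r_U\bigl(\id_U,(\id_{U^*}\otimes g)\,\tcoev_U\bigr).
\end{equation}
For $U=\un$ and $g=\al$, this reads $s(\al)=q(\al)$. It remains to see that $s=p$.

Take $U=X^*\otimes X$ and $g=i_X$, and let $e=\tev_X\otimes\id_X:X\otimes U\to X$. We have
\begin{equation*}
 (\id_{X^*}\otimes e)(\tcoev_X\otimes\id_U)=\id_U\qquad\text{and}\qquad (e^*\otimes\id_X)\,\tcoev_X=\tcoev_U.
\end{equation*}
The first equality is a zigzag identity, and the second follows from it by \eqref{eq-cup} and \eqref{eq-nested}. Using
\eqref{eq-s} and then the dinaturality of $d$ with respect to $e$, we obtain
\begin{equation*}
 s(i_X)=d_{X,X\otimes U}(\tcoev_X\otimes\id_U,\tcoev_U)=d_{X,X}(\id_U,\tcoev_X)=p(i_X).\qedhere
\end{equation*}
\end{proof}

\subsection{Closures of special tangles}
Let $L$ be an oriented framed link in the interior of $\mathbb{R}^2\times[0,1]$. A \emph{band} for $L$ is an embedded
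rectangle whose top side is an arc of $L$, whose bottom side (its \emph{foot}) lies on the line
$\mathbb{R}\times\{0\}\times\{0\}$, and which otherwise avoids $L$ and the boundary planes. To \emph{open} $L$ along
disjoint bands is to replace the top side of each by its two lateral sides. We frame the resulting tangle so that closing
every foot with a cup gives back the framing of $L$.

\begin{prop}\label{prop-closure}
If two special tangles $T$ and $T'$ have closures which are isotopic as oriented framed links, then $\val{T}=\val{T'}$.
\end{prop}

\begin{proof}
Each of $T$ and $T'$ is obtained by opening its closure along $n$ bands, one below each cup. An isotopy between the
closures can be chosen with compact support in the interior of $\mathbb{R}^2\times[0,1]$. So $T$ and $T'$ are obtained
from the same link $L=L_1\cup\dots\cup L_n$, by opening it along bands $B_1,\dots,B_n$ and $B'_1,\dots,B'_n$
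respectively, with $B_k$ and $B'_k$ attached to $L_k$. By an isotopy supported below $L$, slide the feet of the second
family to the right of those of the first. By general position the cores of the $2n$ bands may be taken disjoint, and
then so may the bands, after narrowing them. These changes do not affect the isotopy classes of $T$ and $T'$.

For $0\le k\le n$, let $T_k$ be the special tangle obtained by opening $L$ along $B'_1,\dots,B'_k,B_{k+1},\dots,B_n$.
Then $T_0=T$ and $T_n=T'$, so it suffices to show that $\val{T_{k-1}}=\val{T_k}$.

Open $L$ along $B'_1,\dots,B'_k,B_k,\dots,B_n$. The component $L_k$ is now cut twice. At each foot the left strand points
up and the right one down, so one of its two arcs joins the outer two of its four endpoints and the other joins the inner
two. Color these arcs by $X$ and $Y$, and fix colors for the other $n-1$ components. The evaluation is a family of the
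form \eqref{eq-d}. Closing the foot of $B'_k$ with a cup gives $T_{k-1}$, and closing that of $B_k$ gives $T_k$. Thus
$p$ and $q$ are $\phi_{T_{k-1}}$ and $\phi_{T_k}$, composed with the maps $i$ in the factors of the other $n-1$
components.

Lemma~\ref{lem-cuts} applies whatever the fixed colors are. By uniqueness of factorization, $\phi_{T_{k-1}}$ and
$\phi_{T_k}$ therefore give the same morphism $A^{\otimes(n-1)}\to\un$ once $\al$ is inserted in the factor of $L_k$.
Composing it with $\al^{\otimes(n-1)}$ yields $\val{T_{k-1}}=\val{T_k}$.
\end{proof}

For an oriented framed link $L$ in $S^3$, we may now put $\tau_\cc(L;\al)=\val{T}$, where $T$ is any special tangle whose
closure is isotopic to $L$. This is an isotopy invariant, and it is multiplicative under split union.

\section{Kirby elements}\label{sect-3}

In this section, we prove the theorem. We write $-K$ for $K$ with the opposite orientation.

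\subsection{Handle slides}\label{sect-slides}
Let $L_1,L_2$ be two components of a framed link $L$. Take disjoint thin annuli which follow their framings, each having
$L_1$ or $L_2$ as one boundary circle. Join the other two boundary circles by a strip which otherwise avoids $L$ and the
annuli. The union is a pair of pants $P$, and its third boundary circle is a band sum of parallel copies of $L_1$ and
$L_2$. The \emph{handle slide} of $L_1$ over $L_2$ along the strip replaces $L_1$ by this third circle, framed by $P$.

\begin{defn}[\cite{Vir}]
The morphism $\al$ is a \emph{Kirby element} if $\tau_\cc(L;\al)$ is independent of the special tangle and of the
orientation chosen for $L$, and is preserved by isotopies and handle slides. It is \emph{normalized} if, in addition,
$\tau_\cc(L;\al)\neq0$ when $L$ is an unknot with framing $1$ or $-1$.
\end{defn}

\subsection{The criterion}
We consider the following condition on $\al$:
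\begin{equation}\label{eq-hyp}
 \Gamma_l(\al\otimes\al)-\al\otimes\al:\un\to A\otimes A\quad\text{is negligible.}
\end{equation}

\begin{lem}\label{lem-pants}
Assume \eqref{eq-hyp}. Let $P\subset S^3$ be an oriented pair of pants, and let $K_1,K_2,K_3$ be its boundary circles, in
any order, with the boundary orientation and the framing given by $P$. Then, for any oriented framed link $L_0$ disjoint
from $P$,
\begin{equation*}
 \tau_\cc(K_1\cup K_2\cup L_0;\al)=\tau_\cc\bigl((-K_3)\cup K_2\cup L_0;\al\bigr).
\end{equation*}
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.65]
 \begin{scope}[yshift=1.2cm]
  \filldraw[fill=gray!20,even odd rule]
    (0,-1.2)--(0,0) arc (180:0:1.7) --(4.2,0) arc (180:0:1.7) --(7.6,-1.2)--cycle
    (.6,0) arc (180:0:1.1)--cycle
    (4.8,0) arc (180:0:1.1)--cycle;
  \draw[dashed] (-.4,0)--(8,0);
  \draw[->] (1.6,1.1)--(1.8,1.1);
  \draw[->] (5.8,1.1)--(6,1.1);
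  \draw[->] (3.7,-1.2)--(3.9,-1.2);
  \node at (1.7,.5) {$K_1$}; \node at (5.9,.5) {$K_2$};
  \node at (3.8,1.4) {$K_3$}; \node at (3.8,-.6) {$D$};
 \end{scope}
 \node at (3.8,-1.2) {(a)};
 \begin{scope}[xshift=9.5cm]
  \draw (.5,2.4) rectangle (6.5,3.4);
  \node at (3.5,2.9) {$T^{(2)}$};
  \draw[->] (1,0)--(1,1.2); \draw (1,1.2)--(1,2.4);
  \draw (2,2.4) arc (180:360:.5);
  \draw (5,0) to[out=90,in=-90] (4,2.4);
  \draw[<-] (6,0) to[out=90,in=-90] (5,2.4);
  \draw[white,line width=5pt] (2,0) .. controls (2,1.2) and (6,1) .. (6,2.3);
  \draw[<-] (2,0) .. controls (2,1.2) and (6,1) .. (6,2.3)--(6,2.4);
  \node at (1,-.4) {$X^*$}; \node at (2,-.4) {$X$};
  \node at (5,-.4) {$Y^*$}; \node at (6,-.4) {$Y$};
  \node at (3.5,-1.2) {(b)};
 \end{scope}
\end{tikzpicture}
\caption{(a) The pair of pants $P$. (b) The tangle $T'$, without the arcs coming from $L_0$.}
\label{fig-pants}
\end{figure}

\begin{proof}
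Identify $P$, preserving the orientation and the labels, with the rectangle $D$ with two handles shown in
Figure~\ref{fig-pants}(a). By an isotopy of $S^3$, place $D$ flat below the plane $\mathbb{R}^2\times\{0\}$ as in the
figure, bring a short arc of each component of $L_0$ to a clockwise cup on its right, and push everything else above the
plane. The cores of the two handles, framed by $P$ and oriented from left to right, form with the upper part of $L_0$ a
special tangle $T$, with $n$ arcs say. Its closure is $K_1\cup K_2\cup L_0$.

Let $T^{(2)}$ be $T$ with its second arc doubled, and let $T'$ be the special tangle of Figure~\ref{fig-pants}(b). In the
closure of $T'$, slide the second cup up past the strand which crosses it. The first six endpoints of $T^{(2)}$ are then
joined by three cups without crossings, in the pairs $\{1,6\}$, $\{2,3\}$ and $\{4,5\}$. Drawing these cups in $D$, we
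see two clockwise curves on $P$, parallel to $K_3$ and to $K_2$. So the closure of $T'$ is $(-K_3)\cup K_2\cup L_0$.

The part of the figure below $T^{(2)}$ evaluates to $G_{X,Y}$. By \eqref{eq-gamma},
\begin{align*}
 T'_{(X,Y,X_3,\dots,X_n)}&=T_{(X,Y\otimes X,X_3,\dots,X_n)}\,(G_{X,Y}\otimes\id)\\
 &=\phi_T\,(\Gamma_l\otimes\id)(i_X\otimes i_Y\otimes i_{X_3}\otimes\cdots\otimes i_{X_n}).
\end{align*}
Hence $\phi_{T'}=\phi_T(\Gamma_l\otimes\id)$, as in \cite{Vir}, and \eqref{eq-hyp} gives
\begin{equation*}
 \val{T'}-\val{T}=\phi_T\,(\id_{A\otimes A}\otimes\al^{\otimes(n-2)})\bigl(\Gamma_l(\al\otimes\al)-\al\otimes\al\bigr)=0.
 \qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm-main}
Let $\al:\un\to A$ satisfy \eqref{eq-hyp}.
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item The morphism $\al$ is a Kirby element of $\cc$.
\item If $\Theta_+\al\neq0$ and $\Theta_-\al\neq0$, then this Kirby element is normalized.
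\end{enumerate}
\end{thm}

\begin{remsbold}
{\bf [a].} In \cite{Vir}, the set $\Ki(\cc)$ consists of those $\al$ which satisfy \eqref{eq-hyp} and for which
$S_A\al-\al$ is negligible, and $\Ki(\cc)^{\mathrm{norm}}$ is the subset where $\Theta_\pm\al\neq0$. Theorem~2.5 of that
paper is assertion (a) for $\Ki(\cc)$ and assertion (b) for $\Ki(\cc)^{\mathrm{norm}}$, under the same assumptions on
$\cc$. It is thus contained in Theorem~\ref{thm-main}.\\[-.8em]

{\bf [b].} By Kirby's theorem \cite{Ki}, two framed links yield the same oriented 3-manifold by surgery exactly when they
are related by isotopies, handle slides, and additions or deletions of split unknots with framing $\pm1$. In case (b), it
follows that
\begin{equation*}
 (\Theta_+\al)^{b-n}\,(\Theta_-\al)^{-b}\,\tau_\cc(L;\al)
\end{equation*}
is an invariant of the manifold obtained by surgery on $L$. Here $n$ counts the components of $L$ and $b$ the negative
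eigenvalues of its linking matrix. The choices of $\al$ which give the invariants mentioned in the introduction are
described in \cite[Sections~2--4]{Vir}.
\end{remsbold}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with (a). Proposition~\ref{prop-closure} gives independence of the special tangle and invariance under isotopy.
Lemma~\ref{lem-pants} gives invariance under any handle slide, provided the two links are suitably oriented. So we need
only show that reversing one component $K_1$ of an oriented framed link $L$ does not change $\tau_\cc(L;\al)$.

Suppose first that $L$ has another component $K_2$, and write $L=K_1\cup K_2\cup L_0$. Build a pair of pants $P$ on $K_1$
and $K_2$ as in Section~\ref{sect-slides}. After giving the strip a half twist if necessary, we can orient $P$ so that
$\partial P=K_1\cup K_2\cup K_3$ as oriented links, where $K_3$ is the third circle. Write $[J,J']=[J',J]$ for
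$\tau_\cc(J\cup J'\cup L_0;\al)$. Applying Lemma~\ref{lem-pants} once to $P$ and twice to $-P$, we get
\begin{equation*}
 [K_1,K_2]=[-K_3,K_2]=[-K_3,-K_1]=[K_2,-K_1],
\end{equation*}
as required.

Suppose now that $L=K_1$ is a knot, and put $x=\tau_\cc(K_1;\al)$ and $y=\tau_\cc(-K_1;\al)$. The previous case, applied
to the split union of two copies of $K_1$, gives $x^2=xy=y^2$. Hence $(x-y)^2=0$, and $x=y$ since $\kk$ is a field.

For (b), the unknot with framing $\pm1$ is the closure of an unknotted arc $T$ with $\phi_T=\Theta_\pm$, so its invariant
is $\Theta_\pm\al\neq0$.
\end{proof}

\begin{thebibliography}{DGGPR}

\bibitem[Bar]{Bar} I.~Bartulovi\'c, \emph{On the braided Connes-Moscovici construction}, arXiv:2205.15641.

\bibitem[BBDP]{BBDP} A.~Beliakova, I.~Bobtcheva, M.~De~Renzi, and R.~Piergallini, \emph{Algebraic presentation of
4-dimensional 2-handlebodies and 3-dimensional cobordisms}, arXiv:2312.15986.

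\bibitem[BDF]{BDF} A.~Beliakova, M.~De~Renzi, and Q.~Faes, \emph{Quantum invariants of ribbon surfaces in 4-dimensional
2-handlebodies}, arXiv:2512.15395.

\bibitem[BV]{BV} A.~Brugui\`eres and A.~Virelizier, \emph{Hopf diagrams and quantum invariants}, Algebr. Geom. Topol.
\textbf{5} (2005), 1677--1710.

\bibitem[DR]{DR} M.~De~Renzi, \emph{On the relation between non-semisimple TQFTs}, arXiv:2609.31449.

\bibitem[DGGPR]{DGGPR} M.~De~Renzi, A.~M.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, and I.~Runkel, \emph{3-dimensional
TQFTs from non-semisimple modular categories}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:1912.02063.

\bibitem[HL]{HL} N.~Habegger and X.-S.~Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc.
\textbf{3} (1990), 389--419.

\bibitem[Hab1]{Hab1} K.~Habiro, \emph{Bottom tangles and universal invariants}, Algebr. Geom. Topol. \textbf{6} (2006),
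1113--1214.

\bibitem[Hab2]{Hab2} K.~Habiro, \emph{Refined Kirby calculus for integral homology spheres}, Geom. Topol. \textbf{10}
(2006), 1285--1317.

\bibitem[Ki]{Ki} R.~Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. \textbf{45} (1978), 35--56.

\bibitem[Lyu]{Lyu} V.~Lyubashenko, \emph{Invariants of 3-manifolds and projective representations of mapping class groups
via quantum groups at roots of unity}, Comm. Math. Phys. \textbf{172} (1995), 467--516.

\bibitem[Tur]{Tur} V.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Studies in Mathematics,
vol.~18, Walter de Gruyter, Berlin, 1994.

\bibitem[Vir]{Vir} A.~Virelizier, \emph{Kirby elements and quantum invariants}, Proc. London Math. Soc. (3) \textbf{93}
(2006), 474--514. Numbering refers to arXiv:math/0312337.

\end{thebibliography}

\end{document}
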